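\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}

\title{The moduli of wildly ramified local systems in positive characteristic}
\author{Claude}
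\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deformations of Galois covers of a curve in characteristic $p>0$ that
preserve the Artin conductor of a faithful representation in characteristic
$\ell\neq p$. We show that a local system of conductor $d$ has at most $d$
moduli, and that every one is a specialization of a local system of the same
rank and conductor with exactly $d$ moduli. The inertia groups of the latter are
cyclic, are generated by pseudo-reflections, and have no essential jumps.

This extends to every rank the description of the general Artin--Schreier--Witt
cover due to Pries--Zhu and Dang--Hippold. We also describe the general local
system whose ramification breaks are bounded by a given divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, connected curve over an algebraically closed
field $k$ of characteristic $p>0$. Fix a prime $\ell\ne p$ and put
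$\Lambda=\overline{\mathbb F}_\ell$. For an algebraically closed field
$K\supseteq k$, a \emph{local system} on $X_K$ is a lisse $\Lambda$-sheaf on a
dense open subset, which we allow ourselves to shrink. It amounts to a connected
Galois cover of $X_K$ together with a faithful representation of its finite
Galois group. If $V_x$ is the representation of the inertia group $I$ at $x$,
the \emph{conductor} of the local system is
\[
 d=\sum_x a(V_x),\qquad a(V)=\dim V/V^I+\sw V .
\]
Its \emph{number of moduli} $\td(\F)$ is the least transcendence degree over $k$
of an algebraically closed subfield of $K$ over which it is defined.

The case of rank one contains the theory of $\mathbb Z/p^m$-covers. Here a
branch point can split into several while the conductor stays fixed, as
M\'ezard \cite{Mez} and Pop \cite{Pop} showed. The irreducible components of the
moduli space of such covers of $\mathbb P^1$ were found by Pries and Zhu
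\cite{PZ} for $m=1$ and by Dang and Hippold \cite{DH} for all $m$. The general
member of a component has \emph{no essential jumps}: at each branch point, the
upper breaks $0=u_0<u_1<u_2<\cdots$ satisfy $u_i<pu_{i-1}+p$. For these covers
the dimension formula of \cite{DH} telescopes to the conductor of a faithful
character.

Those results rest on explicit equations in Witt vectors, which a general finite
group does not have. We prove that they nevertheless hold in every rank. Call a
local system \emph{Morse} if, at each branch point, $V_x/V_x^I$ is a single
character whose $p$-part has no essential jumps. Each inertia group is then
cyclic and generated by a pseudo-reflection. A \emph{family through} a local
system $\F$ on $X$ consists of an irreducible $k$-variety $S$, a point
$s_0\in S(k)$, and a lisse sheaf on an open subset of $X\times S$ whose fiber at
$s_0$ is $\F$.

\begin{theorem}\label{thm:main}
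\begin{enumerate}
\item A local system of conductor $d$ on $X_K$ has at most $d$ moduli. If it has
exactly $d$, then it is Morse.
\item Through every local system of conductor $d$ on $X$ there is a family whose
geometric generic fiber has conductor $d$, has $d$ moduli, and is Morse.
\end{enumerate}
\end{theorem}

In this sense, the local systems of given rank and conductor $d$ form a moduli
space of pure dimension $d$, and every wild singularity is a confluence of
singularities of rank one. There is no restriction on $p$, on the rank, or on
the monodromy group. The monodromy group may grow in the family. This cannot be
avoided, since a given subgroup of $\mathrm{GL}_n(\Lambda)$ need not contain a
pseudo-reflection. For a fixed group we get the following bound, which the
cyclic covers above show to be sharp.

\begin{corollary}\label{cor:covers}
Let $\rho$ be a faithful complex representation of a finite group $G$. The
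number of moduli of a $G$-cover of $X_K$ is at most the degree of the Artin
conductor of $\rho$. If equality holds, then every non-trivial inertia group is
generated by a pseudo-reflection of $\rho$ and has no essential jumps.
\end{corollary}

One may instead fix the branch points and bound the ramification by a divisor,
in the spirit of Deligne's finiteness theorem \cite{EK}. For an integer
$M\ge1$, call a representation of $I$ \emph{$M$-basic} if it has the form
$\chi\otimes B$, where $\chi$ is a character with $\sw\chi\le M$, all breaks of
$B$ are less than $M$, and $\sw B=M\dim B-1$.

\begin{theorem}\label{thm:bounded}
Let $D=\sum M_x\,x$ be an effective divisor on $X$. Consider the local systems
of rank $n$ that are unramified outside $D$ and have breaks at most $M_x$ at
each $x\in D$. They have at most $n\deg D$ moduli. Through each one defined over
$k$ there is a family whose geometric generic fiber satisfies the same
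conditions, has $n\deg D$ moduli, and is a direct sum of $M_x$-basic
representations at each $x\in D$.
\end{theorem}

The difficulty lies in the primitive representations of $I$, which are not
induced from characters and so are out of reach of Artin--Schreier--Witt theory.
We alternate Laumon's local Fourier transform \cite{Lau87} with twists and
induction. This scheme is due to Henniart \cite{Hen}, who used it to count
representations over local fields with finite residue field. We run it in
families, and compare the outcome with Koch's description of primitive
representations \cite{Koch}. The comparison shows that, apart from those of Swan
conductor one and their twists, primitive representations have too few moduli to
be general. Over $\mathbb C$, an analogous problem is the unfolding of irregular
singularities, studied by Oshima and Hiroe (see \cite{Hir}).

\subsection{Outline}
Section \ref{sec:local} recalls what we need on inertia representations, the
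Fourier transform, and patching. In Section \ref{sec:moduli} we bound the number
of moduli, with a strict inequality for primitive representations. Section
\ref{sec:deform} shows that every inertia representation deforms to a sum of
basic ones. In Section \ref{sec:general} we apply this to the Fourier transform
in order to split branch points, and we finish the proofs.

\section{Local monodromy and the Fourier transform}\label{sec:local}

Throughout, $K$, $K_0$ and $K_1$ are algebraically closed fields containing $k$.
Every sheaf or representation comes from a finite subfield of $\Lambda$. We
write $R=K[[\varepsilon]]$, and $E$ is an algebraic closure of $\Frac R$.

\subsection{Breaks and characters}
Let $I=I_K$ be the absolute Galois group of $K((x))$, with upper filtration
$I^v$ and wild subgroup $I^{0+}$. A representation is the direct sum of parts
with a single break, and $\sw V$ is the sum of the breaks with multiplicity
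\cite[Chapter 1]{Katz88}. For $K_0\subseteq K$ the map $I_K\to I_{K_0}$ is
surjective and respects the filtrations. Hence the subquotients of a
representation defined over $K_0$ are defined over $K_0$. We define $\td(V)$ as
for local systems, keeping the coordinate $x$ fixed.

Fix an embedding $\mathbb Q_p/\mathbb Z_p\subset\Lambda^\times$. For $c\in K$
and $j=p^rj'$ with $p\nmid j'$, let $\chi_{j,c}$ be the character given by the
Witt vector $(cx^{-j'},0,\dots,0)$ of length $r+1$. By Artin--Schreier--Witt
theory, every character of $I$ is uniquely a finite product
\begin{equation}\label{eq:char}
 \chi=\chi_{\mathrm{tame}}\prod_{j\ge1}\chi_{j,c_j},
\end{equation}
and $\sw\chi$ is the largest $j$ with $c_j\neq0$. The character is defined over
$K_0$ if and only if all $c_j$ lie in $K_0$. If $c_j\ne0$ for every
$j\le s=\sw\chi$, then $\chi^{p^h}$ has Swan conductor $\lfloor s/p^h\rfloor$
for all $h$, so there are no essential jumps.

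\begin{lemma}\label{lem:twist}
Let $s\ge1$ be an integer. Every character of $I^s/I^{s+}$ is the restriction of
$\chi_{s,c}$ for a unique $c\in K$. Consequently, a representation with breaks
at most $s$ has the form $\bigoplus_c\chi_{s,c}\otimes V_c$, where the $V_c$
have breaks less than $s$.
\end{lemma}

\begin{proof}
The character factors through $G^s$ for a finite quotient $G$ of $I/I^{s+}$. Let
$L$ be the fixed field of $G^s$, with Herbrand function $\psi$. We obtain a
character of the Galois group of $L$ with Swan conductor at most $\psi(s)$. As
the breaks of $L$ are less than $s$, the norm
$U_L^{\psi(s)}/U_L^{\psi(s)+1}\to U^s/U^{s+1}$ is bijective
\cite[V, \S6]{Ser79}. By class field theory \cite{Ser61}, our character
therefore agrees on $I^s$ with a character of $I$. Now use \eqref{eq:char}. The
last assertion is the isotypic decomposition under $I^s$.
\end{proof}

\subsection{Induced representations}
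For $p\nmid e$, let $\Ind_e$ denote induction from $K((x^{1/e}))$. It preserves
Swan conductors and divides breaks by $e$. Since $W$ occurs in the restriction
of $\Ind_eW$, the two have the same fields of definition. Let $J_r$ be the tame
representation in which a generator acts by a unipotent Jordan block of size
$r$. By Clifford theory, every indecomposable representation of $I$ has the form
\begin{equation}\label{eq:clifford}
 \Ind_e(W\otimes J_r),
\end{equation}
where $W$ is irreducible on wild inertia. In particular, $\dim W$ is a power of
$p$. We call $V$ \emph{primitive} if it is irreducible and is not induced from a
proper subgroup. In that case $e=r=1$.

More generally, let $L=K((z))$ be a separable extension of $K((x))$ of degree
$e$, with Galois group $I_L\subseteq I$, and put $\delta=\sw(\Ind1)$. Then
$\sw(\Ind W)=\sw W+\delta\dim W$. Suppose that $I^M\subseteq I_L$ for an integer
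$M\ge1$. The Herbrand function of $L$ sends $M$ to the positive integer
$M'=eM-\delta$, so that
\begin{equation}\label{eq:ind}
 I_L^{M'}=I^M,\qquad I_L^{M'+}=I^{M+},\qquad
 M\dim\Ind W-\sw\Ind W=M'\dim W-\sw W .
\end{equation}

\subsection{The Fourier transform}
Let $\K$ be a perverse sheaf on $\A^1_K$. At a point $\xi$ it has a local
monodromy $V_\xi$ and a space of vanishing cycles $\Phi_\xi$. There is a map
$V_\xi\to\Phi_\xi$ on whose kernel and cokernel $I$ acts trivially. For a middle
extension, $\Phi_\xi=V_\xi/V_\xi^I$. The Fourier transform
$\K\mapsto\widehat\K$, with Artin--Schreier kernel $\LL(xy)$, is invertible and
preserves perversity. At $y=\infty$ we use the coordinate $1/y$, so that
$\LL(\xi y)=\chi_{1,\xi}$.

\begin{theorem}[{Laumon \cite[\S\S2.3--2.4]{Lau87}}]\label{thm:laumon}
There is an equivalence $F$ from representations of inertia at $x=0$ to
representations of inertia at $y=\infty$ with breaks less than $1$. It commutes
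with extension of $K$, sends the break $\sigma$ to $\sigma/(\sigma+1)$, and
satisfies
\[ \dim F(\Phi)=\dim\Phi+\sw\Phi,\qquad \sw F(\Phi)=\sw\Phi . \]
For a perverse sheaf $\K$ on $\A^1_K$ the following hold.
\begin{enumerate}
\item The part of $\widehat\K$ at $\infty$ with breaks at most $1$ is
$\bigoplus_\xi\LL(\xi y)\otimes F(\Phi_\xi)$.
\item If $\K$ is tame at $\infty$, then $\widehat\K$ is lisse on $\Gm$, is tame
at $0$, and has breaks at most $1$ at $\infty$.
\item If moreover $R\Gamma_c(\A^1,\K)=0$, then the monodromy of $\widehat\K$ at
$0$ corresponds to that of $\K$ at $\infty$ under an equivalence of the
categories of tame representations.
\end{enumerate}
\end{theorem}

Laumon works over $\overline{\mathbb Q}_\ell$. His proofs of these statements
apply unchanged to finite coefficients; compare \cite{Yas}.

Suppose that $V$ is irreducible, that $n=\dim V$ is a power of $p$, and that
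$n\nmid a=\sw V$. Then $F(V)$ is irreducible of dimension $n+a$, whose $p$-part
is $\gcd(n,a)$. By \eqref{eq:clifford},
\begin{equation}\label{eq:descent}
 F(V)=\Ind_eW,\qquad \dim W=\gcd(n,a)<n,\qquad \sw W=a .
\end{equation}

\subsection{Patching and semicontinuity}
A \emph{deformation} of a local system $\F$ on $X_K$ is a lisse sheaf on an open
subset of $X_R$ with special fiber $\F$. We write $\F_E$ for its geometric
generic fiber, and call the deformation \emph{flat} if $\F_E$ and $\F$ have the
same conductor. We use three standard tools.

\smallskip\noindent\emph{Extension} \cite[Theorem 1.4.1]{Katz86}.
Every representation of $I$ is the monodromy at $0$ of a lisse sheaf on $\Gm$
that is tame at $\infty$.

\smallskip\noindent\emph{Patching} \cite{HS}.
Let $\F$ be lisse outside a finite set $\Sigma\subset X_K$. For each
$s\in\Sigma$, choose a local coordinate $x_s$, a distinguished polynomial
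$P_s\in R[x_s]$ of positive degree, and a lisse sheaf on
$\Spec R[[x_s]][1/P_s]$ whose restriction to $K((x_s))$ is identified with
$V_s$. Then there is a unique deformation of $\F$, lisse outside the zeros of
the $P_s$, with these restrictions.

\smallskip\noindent\emph{The theorem of Deligne and Laumon}
\cite[2.1.1--2.1.2]{Lau81}.
Consider a lisse sheaf on the complement of disjoint sections of a smooth proper
relative curve over an excellent base. The sum of its Swan conductors cannot
increase under specialization. If this sum is constant, the higher direct images
with compact support are lisse.

\begin{lemma}\label{lem:semi}
In any deformation, the conductor of $\F_E$ is at least that of $\F$.
\end{lemma}

\begin{proof}
If $\F$ has rank $n$ and conductor $d$, its middle extension $j_*\F[1]$ has
Euler characteristic $d-n\chi(X)$. The nearby cycles of $j_*\F_E[1]$ form a
perverse sheaf on $X_K$ \cite[4.5]{Ill}, with the same Euler characteristic as
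$j_*\F_E[1]$. It agrees with $\F[1]$ on a dense open set. So it has $j_*\F[1]$
as a subquotient, and its remaining constituents are supported at points. These
have positive Euler characteristic.
\end{proof}

\section{The number of moduli}\label{sec:moduli}

\subsection{The conductor bound}
The first lemma is a geometric form of Henniart's count \cite{Hen}.

\begin{lemma}\label{lem:upper}
Every representation $V$ of $I$ satisfies $\td(V)\le\sw V$.
\end{lemma}

\begin{proof}
We induct on $\sw V$ and then on $\dim V$. Since $\td$ is subadditive in direct
sums, \eqref{eq:clifford} lets us assume that $V$ is irreducible on wild
inertia. Let $\sigma$ be its break. If $\sigma=0$, then $V$ is defined over $k$.
If $\sigma$ is a positive integer, then $V=\chi_{\sigma,c}\otimes V'$ with
$\sw V'<\sw V$, and $\td(V)\le1+\td(V')$. Otherwise, take $W$ as in
\eqref{eq:descent}. Then $\td(V)=\td(W)\le\sw W=\sw V$.
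\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\F$ be a local system on $X_K$. Suppose that its branch points, local
coordinates at them, and its local monodromies are defined over $K_0$. Then $\F$
is defined over $K_0$.
\end{lemma}

\begin{proof}
Let $U\subseteq X_{K_0}$ be the complement of the branch points. The sheaf comes
from $U\times\Spec B$ for a finitely generated $K_0$-algebra $B\subset K$. The
union of the rings $B[[x]]$ over all such $B$ is a henselian discrete valuation
ring with completion $K[[x]]$. Hence, after enlarging $B$, the restriction of
the sheaf to $B[[x]][1/x]$ at each branch point is pulled back from $K_0((x))$.

We may take $B$ smooth. As $K_0[[\varepsilon]]$ has infinite transcendence
degree over $K_0$, there is then an injective $K_0$-homomorphism
$B\to K_0[[\varepsilon]]$. By uniqueness in patching, the pullback of our sheaf
is the constant deformation of a sheaf $\F_0$ on $U$. Homomorphisms of lisse
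sheaves are unchanged by extension of algebraically closed fields. So $\F$ and
$\F_0$ are isomorphic over $\overline{\Frac B}$, and hence over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and Corollary \ref{cor:covers}]
Each branch point has a local coordinate defined over a field of transcendence
degree at most one. Summing over the branch points, the two lemmas give
\[ \td(\F)\le\sum_x\bigl(1+\td(V_x)\bigr)\le\sum_x(1+\sw V_x)\le d . \]
Equality forces $\dim V_x/V_x^I=1$ and $\td(V_x)=\sw V_x$ at every branch point.
If $V_x$ is wild, it is the sum of a trivial representation and a character
$\chi$. In \eqref{eq:char} we must then have $c_j\ne0$ for all $j\le\sw\chi$.
Thus $\F$ is Morse. For the corollary, reduce $\rho$ modulo a prime
$\ell\nmid p|G|$. This preserves faithfulness and the dimensions of all spaces
of invariants.
\end{proof}

\subsection{Primitive representations}
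The following strict inequality is the key to the deformations of the next
section.

\begin{proposition}\label{prop:primitive}
Let $V$ be primitive, of dimension $n$ and Swan conductor $a\ge2$. If its break
$\sigma=a/n$ is not an integer, then $\td(V)<a$.
\end{proposition}

\begin{proof}
\emph{Step 1: the projective image.} We recall Koch's argument \cite{Koch}. Let
$G$ and $P$ be the images of $I$ and $I^{0+}$. Then $P$ acts irreducibly, and
$C=G/P$ is cyclic of order prime to $p$. By primitivity, every abelian normal
subgroup of $G$ is scalar. Hence $P$ has class two, since otherwise the
next-to-last non-trivial term of its lower central series would be abelian and
non-central. So $A=P/Z(P)$ is abelian of order $n^2$, and the commutator is a
non-degenerate alternating pairing on it. No non-zero $C$-stable subgroup of $A$
is isotropic. In particular $pA=0$.

It follows that $A$ is an orthogonal sum of irreducible $\mathbb F_p[C]$-modules
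$A_1,\dots,A_r$. Each $A_i$ is symplectic, so it is a field
$\mathbb F_{q_i^2}$ on which $C$ acts through $\mu_{q_i+1}$, and $n=\prod q_i$.
The $A_i$ are pairwise non-isomorphic, because a hermitian plane over a finite
field is isotropic. There is only one such module with $q_i=2$ and one with
$q_i=3$, so these values occur at most once. An element of $G$ of order prime to
$p$ that acts trivially on $A$ centralizes $P$, and is therefore scalar. Thus
the projective image of $V$ is $A\rtimes\overline C$, with $\overline C$ acting
faithfully on $A$.

\emph{Step 2: parameters.} The tame map $I\to\overline C$ is defined over $k$.
Given this map, the projective representation is determined by a non-zero class
in each $H^1(I,A_i)$. With $u^{q_i+1}=x$, Artin--Schreier theory gives
\[
 H^1(I,A_i)=\bigoplus_{j>0,\ p\nmid j}
 \bigl(A_i\otimes_{\mathbb F_p}Ku^{-j}\bigr)^{\mu_{q_i+1}} .
\]
Each summand has dimension at most one over $K$. The set $S_i$ of indices of the
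non-zero summands consists of the $j$ prime to $p$ that lie in a certain
non-zero orbit of multiplication by $p$ on $\mathbb Z/(q_i+1)$. Let $T_i$ be the
largest index occurring in our class. It is the unique break of the
corresponding $A_i$-extension of $K((u))$, so $1\le T_i\le(q_i+1)\sigma$.

Let $K_1$ be the algebraic closure of the field generated over $k$ by the
coordinates of these classes. Since $H^2(I_{K_1},\Lambda^\times)=0$, the
projective representation lifts to some $V_1$ over $K_1$, and
$V=\chi\otimes V_1$ for a character $\chi$. By repeated use of Lemma
\ref{lem:twist}, we may assume that the break of $V_1$ is not an integer. This
forces $\sw\chi\le\sigma$. Therefore
\begin{equation}\label{eq:count}
 \td(V)\le\lfloor\sigma\rfloor+\sum_{i=1}^r\#\{j\in S_i: j\le T_i\}.
\end{equation}

\emph{Step 3: the case $r\ge2$.} The right side of \eqref{eq:count} is at most
$\sigma\bigl(1+\sum(q_i+1)\bigr)$, so it suffices to have
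$1+\sum(q_i+1)<\prod q_i$. For $r=2$ this says $(q_1-1)(q_2-1)>4$, which by
Step 1 fails only for $\{q_1,q_2\}=\{2,4\}$. For $r\ge3$ it holds for the two
largest $q_i$, and it persists when further factors are added. In the
exceptional case $n=8$, all indices are odd, and $3\sigma\ge1$. Hence
$\sigma\ge3/8$ and
\[ \td(V)\le\sigma+\tfrac12(3\sigma+1)+\tfrac12(5\sigma+1)=5\sigma+1<8\sigma=a. \]

\emph{Step 4: the case $r=1$.} Write $q=n$, $T=T_1$ and $S=S_1$. We first show
that $T\le a$, a bound that goes back to Buhler \cite{Buh} in prime degree. Over
$K((u))$, the representation $V$ is induced from a character $\theta$ of the
field $L$ fixed by a maximal isotropic subspace $A_0\subset A$. Hence
\[ (q+1)a=\sw\theta+(q-1)T . \]
For $\tau\in A\setminus A_0$, the quotient $\theta^\tau/\theta$ is a non-trivial
character of $A_0$, so its Swan conductor is $T$. On the other hand, $\tau-1$
maps $U_L^i$ into $U_L^{i+T}$. By class field theory,
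$\sw(\theta^\tau/\theta)\le\max(0,\sw\theta-T)$. Thus $\sw\theta\ge2T$, and
$T\le a$.

By \eqref{eq:count}, $\td(V)$ is at most the number of integers in $[1,a]$ that
lie in $S$ or are divisible by $q$, as these two conditions exclude each other.
It remains to find an integer in $[1,a]$ that satisfies neither. If $q=2$, then
$a$ is odd, so $a\ge3$, and we take $3$. If $q>2$, it is enough to see that $1$
and $2$ do not both lie in $S$. This is clear for $p=2$. For odd $p$, the powers
of $p$ modulo $q+1$ are odd residues, since $q+1$ is even. So $2$ is not in the
orbit of $1$.
\end{proof}

\section{Deformation of local monodromy}\label{sec:deform}

A \emph{deformation} of a representation $V$ of $I_K$ is a lisse sheaf on
$\Spec R[[x]][1/x]$ with special fiber $V$. Its generic fiber $V_E$ is a
representation of $I_E$. Extension, patching and the theorem of Deligne and
Laumon give $\sw V_E\ge\sw V$. For example, $\chi_{j,\varepsilon}\otimes V$ is
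the generic fiber of a deformation of $V$.

\begin{definition}
We write $V\lto_MV^*$ if there is a finite chain $V=V_0,\dots,V_t=V^*$ of
representations with breaks at most $M$, each the generic fiber of a deformation
of the preceding one.
\end{definition}

The ground field grows at each step, so the parameters $\varepsilon$ of the
steps are algebraically independent over $K$. We may deform one direct summand
at a time, twist a chain by a character of Swan conductor at most $M$, and
induce a chain from a finite extension.

\subsection{Deformations through the Fourier transform}

\begin{proposition}\label{prop:fourier}
Let $V$ be a representation of $I_K$. Suppose that a deformation of $F(V/V^I)$
has a generic fiber with breaks at most $1$, and use Lemma \ref{lem:twist} to
write that fiber as
\[ \bigoplus_{\xi\in E}\LL(\xi y)\otimes F(\Phi_\xi). \]
Let $P\in R[x]$ be a distinguished polynomial whose roots are $0$ and the $\xi$
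of positive valuation with $\Phi_\xi\ne0$. Then there is a lisse sheaf on
$\Spec R[[x]][1/P]$ with special fiber $V$ and the following property. At each
root $\xi$, the monodromy $V_\xi$ of its generic fiber has a map to $\Phi_\xi$
on whose kernel and cokernel inertia acts trivially.
\end{proposition}

\begin{proof}
Extend $V$ to a lisse sheaf on $\Gm$ that is tame at $\infty$, and let $\K_0$ be
its perverse middle extension to $\A^1_K$. By Theorem \ref{thm:laumon},
$\widehat\K_0|_{\Gm}=\HH_0[1]$, where $\HH_0$ is lisse, is tame at $0$, and has
monodromy $F(V/V^I)$ at $\infty$. Patch the given deformation at $\infty$ with
the constant one at $0$. This gives a lisse sheaf $\HH$ on $\mathbb G_{m,R}$.

We next extend $\HH$ across $y=0$. Let $j$ and $i$ be the inclusions of $\Gm$
and of the zero section in $\A^1$. There is a distinguished triangle
\[ \widehat\K_0\longrightarrow Rj_*\HH_0[1]\longrightarrow i_*Q \]
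for a complex $Q$ of vector spaces. As $\HH$ is tame along $y=0$, the formation
of $Rj_*\HH$ commutes with base change, and $i^*Rj_*\HH$ is constant on
$\Spec R$ \cite[XIII, 2.1.11]{SGA7}. So the second arrow extends to a map
$Rj_*\HH[1]\to i_*Q$ over $R$. Let $\mathcal N$ be its cone shifted by $[-1]$.
The special fiber of $\mathcal N$ is $\widehat\K_0$. Its geometric generic fiber
has the same stalk and costalk at $0$, and is therefore perverse.

Let $\K$ be the inverse Fourier transform of $\mathcal N$ over $R$, formed with
compact supports. It commutes with base change, so its special fiber is $\K_0$.
By Theorem \ref{thm:laumon}(1), the perverse sheaf $\K_E$ has vanishing cycles
$\Phi_\xi$ at each $\xi$. Let $Z\subset\A^1_R$ be the closure of the set
consisting of $0$ and the $\xi$ with $\Phi_\xi\ne0$. At every geometric point
$x$ outside $Z$, the sheaf $\HH\otimes\LL(-xy)$ is tame at $0$, and all its
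breaks at $\infty$ equal $1$. By the theorem of Deligne and Laumon, the
cohomology sheaves of $\K$ are lisse outside $Z$. The special fiber shows that
only the one in degree $-1$ is non-zero there. Restrict it to
$\Spec R[[x]][1/P]$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Suppose that $V$ has a single break $\sigma>0$, and that $F(V)=\Ind_eW$, where
$W$ has break $s$. If $W\lto_sW^*$, then $V\lto_\sigma V^*$, where $V^*$ has the
single break $\sigma$ and $F(V^*)=\Ind_eW^*$. In particular, $V^*$ and $W^*$
have the same fields of definition.
\end{corollary}

\begin{proof}
It suffices to treat one step. As $\sw W^*\ge\sw W$, all breaks of $W^*$ equal
$s$. So $\Ind_eW^*=F(\Phi_0)$, where $\Phi_0$ has the single break $\sigma$ and
the same dimension as $V$. Apply Proposition \ref{prop:fourier} with $P=x$. The
resulting map to $\Phi_0$ is surjective, because $\Phi_0$ has no trivial
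quotient. Comparing dimensions, it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:jordan}
For $r\ge2$, we have $J_r\lto_1V^*$ with $V^*$ decomposable.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the tame lisse sheaf on $\Gm$ with monodromy $J_r$. Choose a
map from $j_*\mathcal J$ to the rank one skyscraper sheaf at $1$ that is
non-zero on the line of global sections, and let $\mathcal T$ be its kernel.
Then $H^0(\A^1,\mathcal T)=0$, and the Euler characteristic is $r-(r-1)-1=0$. So
$R\Gamma(\A^1,\mathcal T)=0$. The Verdier dual $\K$ of $\mathcal T[1]$ is tame
and perverse, with $R\Gamma_c(\A^1,\K)=0$. It has non-zero vanishing cycles at
both $0$ and $1$.

By Theorem \ref{thm:laumon}, a Kummer twist $\HH$ of $\widehat\K[-1]|_{\Gm}$ has
monodromy $J_r$ at $0$. At $\infty$ it is decomposable, with breaks at most $1$.
Let $h$ be the order of the image of $J_r$, and pull $\HH$ back along
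$y\mapsto\varepsilon^hy$. By Abhyankar's lemma the pullback is unramified along
$\varepsilon=0$, so by purity it is lisse on $\mathbb G_{m,R}$. Its special
fiber is the tame sheaf with monodromy $J_r$. Its restriction at $y=\infty$ is
the required deformation.
\end{proof}

\subsection{Basic representations}
Let $\chi\otimes B$ be $M$-basic of dimension $m$. Each irreducible constituent
of $B$ contributes at least one to $Mm-\sw B=1$. So $B$ is irreducible, with
break $M-1/m$.

\begin{lemma}\label{lem:basic}
Let $V$ be $M$-basic of dimension $m$ over $K$. Then $V\lto_MV^*$ for an
$M$-basic $V^*$ such that every field of definition $K_1\supseteq K$ of $V^*$
contains the parameters of $Mm$ steps of the chain. In particular,
$\td(V^*)\ge Mm$.
\end{lemma}

\begin{proof}
Write $V=\chi\otimes B$ and $b=Mm-1$. If $p\nmid m$, then $B=\Ind_m\theta$ for a
character $\theta$. If $p\mid m$, then $p\nmid m+b$, so
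$F(B)=\Ind_{m+b}\theta$ for a character $\theta$. In both cases $\sw\theta=b$.
Twist $\theta$ successively by $\chi_{j,\varepsilon_j}$ for $1\le j\le b$.
Induction, or Corollary \ref{cor:transfer}, gives a chain from $B$ to some $B^*$
with the same single break. By \eqref{eq:char}, every field of definition
$K_1\supseteq K$ of $B^*$ contains all the $\varepsilon_j$.

Finally, put $V^*=\chi\chi_{M,\varepsilon}\otimes B^*$. Suppose that $V^*$ is
defined over $K_1\supseteq K$. The action of $I^M$ and Lemma \ref{lem:twist}
show that $\varepsilon\in K_1$. Then $B^*$ is defined over $K_1$ as well.
\end{proof}

\subsection{The general representation with bounded breaks}

\begin{theorem}\label{thm:local}
Let $M\ge1$ be an integer, and let $V$ have breaks at most $M$. Then
$V\lto_MV^*$, where $V^*$ is a direct sum of $M$-basic representations.
\end{theorem}

\begin{proof}
We induct on $n=\dim V$, for all $K$ and $M$ at once. A character $\chi$ equals
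$\chi\theta^{-1}\otimes\theta$ for any $\theta$ with $\sw\theta=M-1$, so it is
$M$-basic. Let $n>1$. By induction, it suffices to reach a representation that
is decomposable or $M$-basic. We may assume that $V$ is indecomposable. After a
twist, its break is less than $M$, by Lemma \ref{lem:twist}. In view of
\eqref{eq:clifford}, there are three cases.

\smallskip
\emph{Case 1: $V=W\otimes J_r$ with $r\ge2$.} Tensor the deformation of Lemma
\ref{lem:jordan} with $W$.

\smallskip
\emph{Case 2: $V=\Ind W$ for a proper subgroup $I_L$.} We have
$I^M\subseteq\ker V\subseteq I_L$, so \eqref{eq:ind} applies and the breaks of
$W$ are less than $M'$. Suppose first that $W$ is a character. After a twist by
$\chi_{M'-1,\varepsilon}$ if $M'>1$, its Swan conductor is $M'-1$. Then $\Ind W$
is $M$-basic by \eqref{eq:ind}.

Now suppose that $\dim W>1$. By induction $W\lto_{M'}W^*$, a sum of $M'$-basic
representations, and so $V\lto_M\Ind W^*$. We may assume that there is only one
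summand, $W^*=\chi\otimes B$. Lemma \ref{lem:twist} gives a character $\chi_0$
of $I$ that agrees with $\chi$ on $I_L^{M'}=I^M$. The Swan conductor of
$\chi\chi_0^{-1}$ is at most $M'-1$, which is less than the break of $B$. Hence
$B'=\chi\chi_0^{-1}\otimes B$ has the same break as $B$. By \eqref{eq:ind},
$\Ind W^*=\chi_0\otimes\Ind B'$ is $M$-basic.

\smallskip
\emph{Case 3: $V$ is primitive.} Then $n$ is a power of $p$, and no twist of $V$
is tame. By repeated use of Lemma \ref{lem:twist}, we may assume that the break
$\sigma=a/n<M$ is not an integer. Write $F(V)=\Ind_eW$ as in \eqref{eq:descent}.
The dimension $m$ of $W$ is less than $n$, and its break $s=a/m$ is an integer.

Suppose that $a=1$. If $(n,M)=(2,1)$, then $V$ is $M$-basic. Otherwise, note
that $W$ is a character and $e=n+1$. Twist $W$ by $\chi_{2,\varepsilon}$. The
induced representation has break $2/(n+1)<1$, so it equals $F(\Phi_0)$ with
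$\Phi_0$ of dimension $n-1$ and break $2/(n-1)\le M$. By Proposition
\ref{prop:fourier}, $V$ deforms to an extension of $\Phi_0$ by the trivial
character. The extension splits, since the breaks differ.

Suppose that $a\ge2$. By induction $W\lto_sW^*$, a sum of $s$-basic
representations. If there are at least two summands, Corollary
\ref{cor:transfer} deforms $V$ to a decomposable representation. If there is
one, Lemma \ref{lem:basic} lets us continue the chain until $\td(W^*)\ge sm=a$.
Corollary \ref{cor:transfer} then gives $V\lto_\sigma V^*$, where $V^*$ has the
single break $\sigma$, Swan conductor $a$, and $\td(V^*)\ge a$. By Proposition
\ref{prop:primitive}, $V^*$ is not primitive. So it is decomposable, or it falls
under Case 1 or Case 2.
\end{proof}

\section{The general local system}\label{sec:general}

\subsection{Splitting branch points}

\begin{proposition}\label{prop:split}
Let $x$ be a branch point of a local system on $X_K$. There is a finite chain of
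flat deformations that replaces $x$ by branch points $\xi$ with
$\dim V_\xi/V_\xi^I=1$, and leaves the other local monodromies unchanged.
\end{proposition}

\begin{proof}
Write $V=V_x$. We induct on $N=a(V)=\dim F(V/V^I)$.

First consider any deformation of $F(V/V^I)$ whose generic fiber is
$\bigoplus\LL(\xi y)\otimes F(\Phi_\xi)$. Patch the sheaf of Proposition
\ref{prop:fourier} at $x$ with the constant deformations at the other branch
points. At each root $\xi$ of $P$ we have
\[ a(V_\xi)\le\dim\Phi_\xi+\sw\Phi_\xi , \]
and the right sides add up to $N$ as $\xi$ runs over all of $E$. By Lemma
\ref{lem:semi}, the left sides add up to at least $N$. So the deformation is
flat, every $\xi$ with $\Phi_\xi\neq0$ is a root of $P$, and
\begin{equation}\label{eq:quotient}
 V_\xi/V_\xi^I\cong\Phi_\xi .
\end{equation}

By Theorem \ref{thm:local} with $M=1$, there is a chain
\[ F(V/V^I)\lto_1\bigoplus_i\LL(\xi_iy)\otimes B_i , \]
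where $B_i$ has breaks less than $1$ and $\sw B_i=\dim B_i-1$. Twisting the
summands in turn by $\chi_{1,\varepsilon}$, we may take the $\xi_i$ distinct.
Apply the preceding paragraph to the first step of this chain. If several values
of $\xi$ occur, then $x$ has split into points of conductor less than $N$, and
we conclude by induction. If only one occurs, twist the rest of the chain by
$\LL(-\xi y)$. By \eqref{eq:quotient} it then starts at $F(V_\xi/V_\xi^I)$, and
we repeat the argument at $\xi$.

If the point never splits, the chain ends with a single summand $B_1$. The last
branch point then has $\dim V_\xi/V_\xi^I=\dim B_1-\sw B_1=1$.
\end{proof}

\begin{example}
Let $p=2$, and let $V$ be irreducible of dimension $2$ and Swan conductor $1$.
It is primitive, with projective image $A_4$. We have $F(V)=\Ind_3\theta$ with
$\sw\theta=1$, and $\Ind_3(\theta\chi_{2,\varepsilon})$ is $1$-basic. Hence $V$
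deforms to $\Lambda\oplus\chi$ with $\sw\chi=2$. The $2$-part of $\chi$ has
order $4$ and breaks $(1,2)$. The conductor is $3$ throughout.
\end{example}

\subsection{Algebraic families}

\begin{lemma}\label{lem:family}
Suppose that a finite chain of deformations leads from a local system $\F$ on
$X$ to $\F^*$. Then there is a family through $\F$ whose geometric generic fiber
becomes $\F^*$ after an extension of the ground field.
\end{lemma}

\begin{proof}
Each ground field in the chain has a valuation whose residue field is the
preceding one. Their composite is a valuation ring $O\supseteq k$ with residue
field $k$. The local ring of $X_O$ at the generic point of its closed fiber is
the composite of the corresponding valuation rings of the function fields. At
each stage the representation is unramified, and reduces to the preceding one.
So $\F^*$ is unramified at the composite, and reduces to $\F$. It therefore
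extends to a lisse sheaf on an open subset of $X_O$ that meets the closed fiber.
This sheaf is defined over a finitely generated $k$-algebra $B\subset O$. Take
$S=\Spec B$, and let $s_0$ be the center of $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:split}, a chain of flat deformations leads to a local
system, over some field $K$, with $\dim V_x/V_x^I=1$ at every branch point. At a
wild point, $V_x$ is the sum of a trivial representation and a character $\chi$.
Twist $\chi$ successively by $\chi_{j,\varepsilon}$ for $1\le j\le\sw\chi$. Then
move each branch point in turn, by pulling back its constant deformation along
$x\mapsto x-\varepsilon$. By patching, these operations give
$\sum(1+\sw V_x)=d$ further flat deformations.

A field of definition $K_1\supseteq K$ of the resulting $\F^*$ contains the
coordinates of its branch points. By \eqref{eq:char}, it also contains the
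parameters of the twists. Hence $\td(\F^*)\ge d$. By part (1), $\td(\F^*)=d$ and
$\F^*$ is Morse. Now apply Lemma \ref{lem:family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The points of $D$ are defined over $k$. So Lemmas \ref{lem:upper} and
\ref{lem:rigid} bound the number of moduli by $\sum\sw V_x\le n\deg D$.
Conversely, apply Theorem \ref{thm:local} at every point of $D$, and then Lemma
\ref{lem:basic} to every basic summand. Patching makes each step a deformation
that is lisse outside $D$. Let $K$ be the ground field after the first stage.
Every field of definition $K_1\supseteq K$ of the last local system contains the
parameters of $\sum nM_x$ steps of the second stage. So that local system has
$n\deg D$ moduli, and Lemma \ref{lem:family} finishes the proof.
\end{proof}

Theorem \ref{thm:main} gives the dimension of each maximal family and the local
monodromy of its general member. It does not say how many such families there
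are, or how they meet. For cyclic covers, the second point is the connectedness
question raised in \cite{DH}.

\begin{question}
When are two Morse local systems of the same rank and conductor joined by a
sequence of flat deformations and specializations?
\end{question}

\end{document}
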